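\documentclass{amsart}

\usepackage{amsmath,amssymb,mathrsfs,stmaryrd,enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\renewcommand{\setminus}{\smallsetminus}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
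\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\Mhat}{\widehat{\mathscr{M}}_k}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\Gor}{\mathrm{Gor}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ps}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\e}{e}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}

\title[The stringy formula via equivariant charts]{The stringy formula for Artin stacks via equivariant charts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Satriano and Usatine proved that if $\cX\to Y$ is a crepant resolution by a smooth Artin stack, then $Y$ is log-terminal and its Gorenstein volume is a weighted motivic volume of a canonical set of twisted arcs of $\cX$. We give a short proof of both statements in their original generality. It uses neither the warping stack nor any earlier change of variables formula for stacks. We parametrize the twisted arcs by the contact loci of a log resolution, and we compute the volume of each family by Hensel's lemma in a $\mu_\ell$-equivariant chart.
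\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $Y$ be a variety with log-terminal singularities. Batyrev \cite{Bat} defined its stringy invariants by weighting the strata of a log resolution according to their discrepancies, and Denef and Loeser \cite{DL02} realized these invariants as specializations of the total mass of the Gorenstein measure $\mu_Y^\Gor$ on the arc scheme $\sL(Y)$. On a crepant resolution the discrepancies vanish, and the invariants can be read from the resolution alone. Yasuda \cite{Yas06} extended this principle to crepant resolutions by Deligne--Mumford stacks, at the cost of replacing arcs by twisted arcs. Many log-terminal varieties have no resolution of either kind.

Satriano and Usatine showed that a crepant resolution by an Artin stack always exists \cite[Theorem 1.1]{SUcrep}. In \cite{SU} they computed the Gorenstein volume of $Y$ from the twisted arcs of any such resolution. Their formula underlies the cohomological interpretation of stringy Hodge numbers in \cite{HSU}. The purpose of this paper is to prove it by a short and direct argument.

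\subsection{Statement of main results}

We work over an algebraically closed field $k$ of characteristic zero. Schemes are not assumed to be separated, and $\Q$-Gorenstein includes normal.

\begin{definition}[\cite{SUcrep,SU}]\label{def:res}
Let $Y$ be an irreducible $\Q$-Gorenstein scheme of finite type, and choose $m>0$ such that its $m$th canonical sheaf $\omega_{Y,m}$ is invertible. A \emph{crepant resolution} of $Y$ is a morphism $f\colon\cX\to Y$ from a smooth irreducible Artin stack of finite type such that
\begin{enumerate}[label=(\roman*)]
\item $f$ is an isomorphism over a dense open subscheme $V\subset Y$,
\item $f$ is the composite of a good moduli space morphism $\cX\to\cY$ and a tame proper morphism $\cY\to Y$, and
\item $K_{\cX/Y}=0$. That is, the identity of $\omega_V^{\otimes m}$ extends to an isomorphism $f^*\omega_{Y,m}\cong\omega_\cX^{\otimes m}$, where $\omega_\cX=\det L_\cX$.
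\end{enumerate}
\end{definition}

The first result is the new implication in \cite[Theorem 1.4]{SU}. The other implication there is the existence theorem of \cite{SUcrep}, which we do not use or reprove.

\begin{theorem}[Satriano--Usatine]\label{thm:lt}
If $Y$ has a crepant resolution, then $Y$ is log-terminal.
\end{theorem}

Suppose that $\cX$ has affine diagonal, and let $\cX'\to\cX$ be its Edidin--Rydh reduction of stabilizers. Write $\cA_\cX$ for the set of twisted arcs of $\cX$ that lift to $\cX'$, that is, the image of $|\sJ(\cX')|\to|\sJ(\cX)|$. The measure $\nu_\cX$ and the weight $\wt_\cX$ are recalled in Section~\ref{sec:prelim}. The main result is \cite[Theorem 1.6]{SU}.

\begin{theorem}[Satriano--Usatine]\label{thm:main}
Let $\cX\to Y$ be a crepant resolution such that $\cX$ has affine diagonal. Then $\wt_\cX(\cA_\cX)$ is a finite set, $\bL^{-\wt_\cX}$ is integrable on $\cA_\cX$, and
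\[
\int_{\sL(Y)}\diff\mu_Y^\Gor=\int_{\cA_\cX}\bL^{-\wt_\cX}\diff\nu_\cX
\qquad\text{in }\Mhat[\bL^{1/m}].
\]
\end{theorem}

\subsection{Methods and earlier work}

The proof in \cite{SU} regards a twisted arc of $\cX$ as an ordinary arc of the warping stack of \cite{SUwarp}, and applies the change of variables formulas of \cite{SUcov,SUsing}. Returning to $\cX$ requires a study of the deformations, forms and automorphisms of truncated twisted discs. It also requires a computation of the height function of the warping stack, and the comparison of heights with $K_{\cX/Y}$ from \cite{SUcrep}. The later work \cite{SUp} in positive characteristic also passes through warped arcs.

We use none of these steps. Instead of analyzing the map from $\cX$ to the singular scheme $Y$, we map smooth schemes into $\cX$. Such a map is representable, so in a chart it becomes a map between smooth schemes of the same dimension. The proof has three parts.
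\begin{enumerate}
\item For a smooth cover $U\to\cX$, the group $\mu_\ell$ permutes the factors of the $\ell$-fold product $W=U\times_\cX\dots\times_\cX U$. Twisted arcs of $\cX$ lift to equivariant arcs of the smooth scheme $W$.
\item Each contact locus of a log resolution of $Y$ is the space of sections of a smooth $k[t]$-scheme. By Abhyankar's lemma, it maps to $\cX'$ after adjoining a root of $t$. The resulting families partition $\cA_\cX$ up to a null set.
\item Hensel's lemma in $W$ gives the volume of each family. The weight appears as the Jacobian of a substitution $x_i=t^{c_i/\ell}y_i$.
\end{enumerate}
Theorem~\ref{thm:lt} follows from the Jacobian computation used in (3), with no integration. The only integral formula we quote is the classical expression \eqref{eq:bat} for the Gorenstein volume. In particular, we do not assume the Deligne--Mumford case. The general change of variables formula \cite[Theorem 12.1]{SU} is bypassed, and we do not reprove it.

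The individual techniques have precedents. Proposition~\ref{prop:hensel} is an equivariant form of the key lemma of Denef and Loeser \cite[Lemma 3.4]{DL99}. The substitution in (3) comes from \cite{DL02} and is also the basis of Yasuda's untwisting \cite{Yas06,Yas24}. Proposition~\ref{prop:thin} adapts a standard argument on cylinders; compare \cite{ELM}. The chart $W$ is a Weil restriction of $U$, a standard device for Hom stacks; compare \cite{Ryd}. The schemes in (2) are N\'eron dilatations, used in the manner of \cite{LS}, and Proposition~\ref{prop:lift} is a version in families of a special case of the valuative criterion in \cite{BV}. The proof of Theorem~\ref{thm:lt} follows the finite cover argument of \cite[Proposition 5.20]{KM}. Finally, Groechenig, Wyss and Ziegler \cite{GWZ} prove a different, $p$-adic volume formula for quotient stacks. Their use of fixed loci to describe twisted points is close in spirit to (1).

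\begin{notation}
The letter $K$ denotes an arbitrary field extension of $k$, and $R$ a $k$-algebra. When $\ell\geq1$ is fixed, we put $s=t^{1/\ell}$ and identify representations of $\mu_\ell$ with $\Z/\ell$-graded vector spaces, so that $\deg s=1$. Orders of vanishing are normalized by $\ord t=1$. The symbols $f,\cX,Y,V,m$ are as in Definition~\ref{def:res}, and $d=\dim Y$. We assume that $\cX$ has affine diagonal, except in Lemma~\ref{lem:jac} and the proof of Theorem~\ref{thm:lt}.
\end{notation}

\section{Preliminaries}\label{sec:prelim}

We recall the objects in Theorem~\ref{thm:main} and prove two elementary lemmas.

\subsection{Classes of stacks}

The ring $\Mhat$ is the completion of $K_0(\mathrm{Var}_k)[\bL^{-1}]$ for the dimension filtration, where $\bL$ is the class of $\bA^1$. Let $\cG$ be a finite type stack with affine diagonal. It is stratified by stacks $[G/\GL_N]$ with $G$ a scheme \cite[Proposition 3.5.9]{Kre}. Each constructible set $\cC\subset|\cG|$ has a class $\e(\cC)\in\Mhat$. Classes are additive, and passing to a $\GL_N$-torsor multiplies the class by the unit $\e(\GL_N)$ \cite{Eke}. The non-archimedean norm on $\Mhat$ satisfies $\Vert\e(\cC)\Vert=\exp(\dim\cC)$ for schemes, and hence for stacks by the stratification.

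\begin{lemma}\label{lem:fib}
Let $F$ be a finite type scheme and $F\to\cG$ a morphism with image $\cC$. Suppose that the reduced fiber over every $K$-point of $\cC$ is isomorphic to $\bA^\delta_K$. Then $\e(F)=\bL^\delta\e(\cC)$.
\end{lemma}

\begin{proof}
The set $\cC$ is constructible by Chevalley's theorem. After stratifying it and pulling back along the torsors $G\to[G/\GL_N]$, we may assume that $\cG$ is an integral scheme and $\cC=|\cG|$. The isomorphism at the generic point spreads out to a dense open subscheme, and noetherian induction finishes the proof.
\end{proof}

\subsection{Twisted arcs}

The following definitions are those of \cite[Section 4]{SU}. Put
\[
\cD^\ell_K=[\Spec K\ps{s}/\mu_\ell],\qquad \cD_n^\ell=[\Spec(k[s]/(t^{n+1}))/\mu_\ell].
\]
The stack $\cH_n=\underline{\Hom}_k(\cD_n^\ell,\cX)$ is algebraic and locally of finite type with affine diagonal \cite[Theorem 1.2]{HR}. It is of finite type by Proposition~\ref{prop:chart}(a) below. A map is representable exactly when it is injective on the stabilizer $\mu_\ell$. This open condition defines the stack $\sJ_n^\ell(\cX)\subset\cH_n$ of \emph{twisted $n$-jets}.

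A \emph{twisted arc} of order $\ell$ over $K$ is a representable map $\cD_K^\ell\to\cX$. Equivalently, it is a compatible system of twisted jets, since $\cX(K\ps{s})=\varprojlim\cX(K[s]/(s^n))$ \cite[Tag 07X8]{Stacks}. We write $|\sJ^\ell(\cX)|$ for the set of such arcs up to isomorphism and field extension, $\theta_n$ for truncation, and $|\sJ(\cX)|=\bigsqcup_\ell|\sJ^\ell(\cX)|$.

For a finite-dimensional $\Z/\ell$-graded vector space $E$, let
\[
\age E=\sum_{c=0}^{\ell-1}\frac c\ell\dim E_c.
\]
If $\varphi$ is a twisted arc with restriction $\overline\varphi\colon B\mu_{\ell,K}\to\cX$, its \emph{weight} is
\[
\wt_\cX(\varphi)=\age(L^0\overline\varphi^*L_\cX)-\age(L^1\overline\varphi^*L_\cX).
\]
This agrees with the formula in \cite{SU}: the line denoted $\cO(w)$ there, for $1\leq w\leq\ell$, has degree $-w$ and age $1-w/\ell$, and the dimensions of the two spaces above differ by $d$.

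A \emph{cylinder} of order $\ell$ is a set $\theta_n^{-1}(\cC_n)$ with $\cC_n\subset|\sJ_n^\ell(\cX)|$ constructible. Its volume is
\begin{equation}\label{eq:vol}
\nu_\cX(\theta_n^{-1}(\cC_n))=\e(\cC_n)\bL^{-(n+1)d}.
\end{equation}
A \emph{bounded cylinder} is a finite union of cylinders, and $\nu_\cX$ extends to these by additivity. A set $\cC$ is \emph{measurable} if, for each $\varepsilon>0$, there is a bounded cylinder $\cC^\varepsilon$ whose symmetric difference with $\cC$ is covered by bounded cylinders with volumes of norm less than $\varepsilon$. Then $\nu_\cX(\cC)=\lim_{\varepsilon\to0}\nu_\cX(\cC^\varepsilon)$. We check in Corollary~\ref{cor:welldef} that these volumes are well defined.

For a function $u$ on a set of twisted arcs, $\bL^u$ is \emph{integrable} if the level sets of $u$ are measurable, the values of $u$ have a common denominator outside a set of volume zero, and $\sum_w\bL^w\nu_\cX(u^{-1}(w))$ converges. This sum is the integral.

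\subsection{Log resolutions and reduction of stabilizers}

By a \emph{log resolution} we mean a proper map $Z\to Y$ from a smooth irreducible scheme which is an isomorphism over $V$ and for which $Z\setminus V=\bigcup_{i\in I}D_i$ is a simple normal crossing divisor. Functorial resolution provides one, whether or not $Y$ is separated. Write
\[
K_{Z/Y}=\sum_{i\in I}(\lambda_i-1)D_i,\qquad D_J^\circ=\bigcap_{i\in J}D_i\setminus\bigcup_{i\notin J}D_i\quad(J\subset I).
\]
Then $\lambda_i\in\frac1m\Z$, and $Y$ is log-terminal if and only if all $\lambda_i>0$. In that case
\begin{equation}\label{eq:bat}
\int_{\sL(Y)}\diff\mu_Y^\Gor=\bL^{-d}\sum_{J\subset I}\e(D_J^\circ)\prod_{i\in J}\Big((\bL-1)\sum_{a\geq1}\bL^{-a\lambda_i}\Big);
\end{equation}
see \cite{Bat,DL02} or \cite[Chapter 7, Section 3.4]{CNS}. Both sides satisfy inclusion-exclusion for open covers of $Y$, so separatedness plays no role here either.

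The coarse space $X$ of the tame stack $\cY$ is proper over $Y$ and is a good moduli space for $\cX$. The map $\cX\to X$ is an isomorphism over $V$, so it is properly stable. The theorem of Edidin and Rydh \cite[Theorem 2.11]{ER} therefore applies and defines $\cX'$. We need only the following parts of its conclusion:
\begin{itemize}
\item $\cX'\to\cX$ is representable, of finite type, and an isomorphism over $V$;
\item $\cX'$ is tame, hence Deligne--Mumford with finite inertia, and its coarse space $X'$ is proper over $X$, hence over $Y$.
\end{itemize}

\subsection{Crepancy in a chart}

Let $S$ be $\Spec k$ or $\Spec k[s]$. Let $T$ be a smooth $S$-scheme with a map $T\to\cX$ such that a dense open subscheme $T^\circ$ maps to $V$ and is \'etale over $V\times S$. A local generator of $\omega_{Y,m}$ pulls back to a rational section of $\omega_{T/S}^{\otimes m}$. We denote its divisor by $mK_{T/Y}$. The next lemma is our only use of crepancy.

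\begin{lemma}\label{lem:jac}
Let $W\to\cX$ be a smooth map from a scheme, and put $P=T\times_\cX W$. The divisor of the Jacobian determinant of the $S$-morphism $P\to W\times S$ is the pullback of $K_{T/Y}$.
\end{lemma}

\begin{proof}
Let $\Lambda=\det\Omega_{W/\cX}$. Omitting pullbacks, we have $\omega_W=\omega_\cX\otimes\Lambda$ and $\omega_{P/S}=\omega_{T/S}\otimes\Lambda$. On the preimage of $T^\circ$, which is dense in $P$, the Jacobian $\omega_W\to\omega_{P/S}$ is the pullback of forms $\omega_V\to\omega_{T/S}$ tensored with the identity of $\Lambda$. Now take $m$th powers and use that a local generator of $\omega_{Y,m}$ generates $\omega_\cX^{\otimes m}$.
\end{proof}

\section{Equivariant arcs of smooth schemes}\label{sec:arcs}

This section contains the two facts about arcs that we need. Both concern schemes only.

Fix $\ell$. A \emph{model of dimension $N$} is a smooth finite type $k[s]$-scheme $P$ of relative dimension $N$, with a $\mu_\ell$-action covering the action on $k[s]$. An \emph{arc} of $P$ over $K$ is an equivariant $k[s]$-morphism $p\colon\Spec K\ps{s}\to P$. Its closed point $p(0)$ is fixed, so we may put
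\[
\age(p)=\age(\Omega_{P/k[s]}|_{p(0)}).
\]
Let $J_n(P)$ be the finite type scheme whose $R$-points are the equivariant $k[s]$-morphisms $\Spec R[s]/(t^{n+1})\to P$. It is the fixed locus in a Weil restriction. We write $p_n\in J_n(P)(K)$ for the truncation of $p$.

\begin{proposition}\label{prop:hensel}
Let $h\colon P\to Q$ be an equivariant $k[s]$-morphism between models of dimension $N$. Suppose that $P$ has an arc, that $h$ is injective on arcs over every field, and that
\[
\delta=\ord\Jac_h(p)+\age(p)-\age(h(p))
\]
is finite and independent of the arc $p$. Then $\delta\in\Z_{\geq0}$. Moreover, let $n\geq2\delta$, let $q$ be an arc of $Q$ over $K$, and suppose that the fiber $F$ of $J_n(P)\to J_n(Q)$ over $q_n$ is nonempty. Then $q=h(p)$ for an arc $p$ over $K$, and $F_\red\cong\bA_K^\delta$.
\end{proposition}

\begin{proposition}\label{prop:thin}
Let $B$ be an invariant nowhere dense closed subscheme of a model $P$ of dimension $N$. Let $B_n\subset J_n(P)$ be the closed subscheme of jets that factor through $B$. Then $\dim B_n-nN\to-\infty$.
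\end{proposition}

Both proofs use the following coordinates. Given an arc $p$ over $K$, choose homogeneous elements $x_1,\dots,x_N$ of the ideal of the section $p$ that lift a homogeneous basis of $\Omega_{P/k[s]}|_{p(0)}$. The completed local ring of $P_K$ at $p(0)$ is then $K\ps{s,x_1,\dots,x_N}$. Let $c_i\in\{0,\dots,\ell-1\}$ be the degree of $x_i$, so that $\age(p)=\sum c_i/\ell$. A section through $p(0)$ is equivariant exactly when it sends each $x_i$ to an element of degree $c_i$. Hence, for $j\geq1$, the arcs congruent to $p$ modulo $t^j$ are given by
\begin{equation}\label{eq:coord}
x_i=s^{c_i}y_i,\qquad y\in t^jK\ps{t}^N.
\end{equation}
The same holds for jets over any $K$-algebra. Since $c_i<\ell$, this identifies the fiber of $J_n(P)\to J_{j-1}(P)$ over $p_{j-1}$ with the affine space $(t^jK[t]/(t^{n+1}))^N$.

\begin{lemma}\label{lem:bundle}
The map $J_{n+1}(P)\to J_n(P)$ is a Zariski locally trivial $\bA^N$-bundle. In particular, every jet over $K$ extends to an arc over $K$.
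\end{lemma}

\begin{proof}
By smoothness, the not necessarily equivariant extensions of $\gamma\in J_n(P)(R)$ form a nonempty torsor under $\Hom(\gamma^*\Omega_{P/k[s]},t^{n+1}R[s]/(t^{n+2}))$. The group $\mu_\ell$ acts affinely on this torsor, and averaging produces a fixed point. So the equivariant extensions form a torsor under the invariants. These form a finite projective $R$-module whose formation commutes with base change. Thus jets extend to arcs, and \eqref{eq:coord} shows that the rank is $N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hensel}]
Let $p'$ be any arc of $P$. Choose coordinates $x_i$ of degrees $c_i$ at $p'$, and $x_i'$ of degrees $c_i'$ at $h(p')$. Then $h$ is given by series $x_i'=h_i(s,x)$ that are homogeneous of degree $c'_i$ and vanish at $x=0$. In the coordinates \eqref{eq:coord} it becomes
\[
y_i'=s^{-c_i'}h_i(s,s^{c_1}y_1,\dots,s^{c_N}y_N).
\]
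Each exponent of $s$ on the right is divisible by $\ell$ and greater than $-\ell$, so the right side is a power series in $t$ and $y$. Write it as $y'=My+H(y)$, where $H$ has order at least two in $y$. By the chain rule,
\[
\ord\det M=\ord\Jac_h(p')+\frac1\ell\sum_i(c_i-c_i')=\delta.
\]
Hence $\delta\in\Z_{\geq0}$, and $t^\delta M^{-1}$ has integral entries.

Now let $p'$ be an arc extending a point of $F(\overline K)$. Then $q$ has coordinates $t^{n+1}b$ with $b\in\overline K\ps{t}^N$. We look for a preimage of the form $y=t^{n+1}M^{-1}v$ with $v\in\overline K\ps{t}^N$. Such a $y$ is divisible by $t^{n+1-\delta}$, and the equation to solve is
\[
v=b-t^{-n-1}H(t^{n+1}M^{-1}v).
\]
Since $2(n+1-\delta)\geq n+2$, the right side is a $t$-adic contraction of $\overline K\ps{t}^N$. Its fixed point gives an arc $p$ with $h(p)=q$ and $p\equiv p'\pmod{t^{n+1-\delta}}$. By injectivity, $p$ does not depend on $p'$ and is Galois invariant. So $p$ is defined over $K$, and every geometric point of $F$ is congruent to $p$ modulo $t^{n+1-\delta}$.

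Finally, take coordinates at $p$ and $q$ over $K$. On $(t^{n+1-\delta}K[t]/(t^{n+1}))^N$ the term $H$ vanishes, so $F_\red$ is the linear subspace $My=0$. The Smith normal form of $M$ has diagonal entries $t^{\delta_i}$ with $\sum\delta_i=\delta$. Since each $\delta_i\leq\delta$, this subspace has dimension $\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:thin}]
The scheme $B_{n+1}$ lies in the preimage of $B_n$, so $\dim B_n-nN$ is non-increasing by Lemma~\ref{lem:bundle}. Suppose it is bounded below. For large $n$, each top-dimensional component of $B_{n+1}$ is then the full preimage of one of $B_n$. The number of such components is therefore eventually constant. From then on, the preimage of every top-dimensional component is again one.

Thus there are an integer $n$ and an arc $p$ over $k$ such that every arc congruent to $p$ modulo $t^{n+1}$ factors through $B$. By \eqref{eq:coord}, each local equation of $B$, viewed in $k\ps{s,x}$, vanishes on a product of $N$ infinite subsets of $sk\ps{s}$. Such a series is zero, by Weierstrass preparation and induction on $N$. So $B$ contains a neighborhood of $p(0)$, a contradiction.
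\end{proof}

\section{Equivariant charts for twisted arcs}\label{sec:charts}

In this section we present the twisted arcs of $\cX$ of order $\ell$ by the arcs of a model. Let $U\to\cX$ be a smooth surjection of constant relative dimension $r$ from an affine scheme. Let $W$ be the fiber product over $\cX$ of copies of $U$ indexed by $\mu_\ell$. Because $\cX$ has affine diagonal, $W$ is a smooth affine scheme, of dimension $N=d+\ell r$.

The group $\mu_\ell$ acts on $W$ over $\cX$ by permuting the factors. So an equivariant map $S\to W$ induces a map $[S/\mu_\ell]\to[W/\mu_\ell]\to\cX$. We call the model $Q=W\times\Spec k[s]$ a \emph{chart}.

\begin{proposition}\label{prop:chart}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The map $J_n(Q)\to\cH_n$ is smooth and surjective of relative dimension $(n+1)(N-d)$.
\item Each twisted jet or arc over $K$ lifts, over $K$, to some chart. If $K$ is algebraically closed, it lifts to every chart.
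\item If an arc $q$ of $Q$ lifts a twisted arc $\varphi$, then
\[
\wt_\cX(\varphi)=\age(q)-\age(\Omega_{W/\cX}|_{q(0)}).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Consider any map $\varphi\colon[S/\mu_\ell]\to\cX$. The scheme $U_S=S\times_\cX U$ carries a $\mu_\ell$-action covering that on $S$. An equivariant lift of $\varphi$ to $W$ is an equivariant section of $S\times_\cX W\to S$. This is a family $(\sigma_\xi)_{\xi\in\mu_\ell}$ of sections of $U_S\to S$ with $\sigma_\xi=\xi\sigma_1\xi^{-1}$. Therefore
\begin{equation}\label{eq:lifts}
\{\text{equivariant lifts of $\varphi$ to $W$}\}=\{\text{sections of $U_S\to S$}\}.
\end{equation}

Take $S=\Spec R[s]/(t^{n+1})$. By \eqref{eq:lifts}, the base change of $J_n(Q)\to\cH_n$ to $\Spec R$ is the Weil restriction of $U_S$ along $S\to\Spec R$. It is smooth of relative dimension $(n+1)\ell r$.

Next take $S=\Spec K[s]/(t^{n+1})$ or $S=\Spec K\ps{s}$. By smoothness, $U_S\to S$ has a section as soon as the closed point $\Spec K\to\cX$ lifts to $U$. This always holds if $K$ is algebraically closed, which completes (a). In general, a field-valued point of $\cX$ lifts to some affine scheme smooth over $\cX$ \cite[Th\'eor\`eme 6.3]{LMB}. Adjoin that scheme to $U$, and multiply components by affine spaces to make the relative dimension constant. This proves (b).

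For (c), restrict the equivariant triangle $L_\cX|_W\to\Omega_W\to\Omega_{W/\cX}$ to $q(0)$, and use that age is additive in exact sequences.
\end{proof}

\begin{corollary}\label{cor:thin}
The weight takes finitely many values on $|\sJ^\ell(\cX)|$. If $\cB\subset\cX$ is a nowhere dense closed substack, then the set of twisted arcs of order $\ell$ that factor through $\cB$ is contained in cylinders of arbitrarily small volume.
\end{corollary}

\begin{proof}
Fix a chart. By (b) and (c), the weight lies in $\frac1\ell\Z\cap[-N,N]$. Let $B\subset Q$ be the preimage of $\cB$, and let $\cC_n\subset|\sJ_n^\ell(\cX)|$ be the set of jets that factor through $\cB$. The preimage of $\cC_n$ in $J_n(Q)$ is the part of $B_n$ over the open substack $\sJ_n^\ell(\cX)$. By (a), $\cC_n$ is closed and
\[
\dim\cC_n-(n+1)d\leq\dim B_n-(n+1)N.
\]
The right side tends to $-\infty$ by Proposition~\ref{prop:thin}.
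\end{proof}

In \cite{SU}, the warping stack is also used to show that the measure is well defined. Charts give this directly.

\begin{corollary}\label{cor:welldef}
The volumes of cylinders and of measurable sets are well defined.
\end{corollary}

\begin{proof}
The maps $\theta_n$ are surjective by (b) and Lemma~\ref{lem:bundle}. So for cylinders we need only show that \eqref{eq:vol} is unchanged on passing from $n$ to $n+1$. As in Lemma~\ref{lem:fib}, it suffices to show that $\e(\cG)=\bL^d\e(G)$, where $G$ is a finite type scheme over $\sJ_n^\ell(\cX)$ and $\cG=G\times_{\sJ_n^\ell(\cX)}\sJ_{n+1}^\ell(\cX)$. By (b) and noetherian induction, we may assume that $G$ lifts to $J_n(Q)$ for some chart. The scheme $G\times_{J_n(Q)}J_{n+1}(Q)$ has class $\bL^N\e(G)$. By \eqref{eq:lifts}, its fiber over a $K$-point of $\cG$ parametrizes the extensions of a section of $U_S$ from $K[s]/(t^{n+1})$ to $K[s]/(t^{n+2})$. This fiber is $\bA_K^{\ell r}$, so Lemma~\ref{lem:fib} gives the claim.

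Every cover of a cylinder by cylinders has a finite subcover, since we can pull it back to the affine scheme $\varprojlim J_n(Q)$, whose constructible topology is compact. Since $\Vert\e(\cC)\Vert=\exp(\dim\cC)$, the volumes of two approximations $\cC^\varepsilon$ and $\cC^{\varepsilon'}$ of one set therefore differ by less than $\max(\varepsilon,\varepsilon')$ in norm. Hence their limit exists and is independent of choices.
\end{proof}

\section{Lifting contact loci to root stacks}\label{sec:contact}

We now parametrize the twisted arcs of $\cX'$ whose generic point lies in $V$. The map $X'\to Y$ is proper and an isomorphism over $V$, so it is dominated by a blow-up of $Y$ with center outside $V$ \cite[Corollaire 5.7.12]{RG}. We may thus fix a log resolution $Z\to Y$ that factors through $X'$.

Let $\sigma_i$ be the canonical section of $\cO_Z(D_i)$. For $a\in\Z_{\geq0}^I$ with support $J$, define the $k[t]$-scheme
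\[
Z_a=\big\{(t,z,(u_i)_{i\in I}) : z\in Z,\ u_i\in\cO_Z(D_i)|_z\setminus\{0\},\ \sigma_i(z)=t^{a_i}u_i\big\}.
\]
Its sections over $K\ps{t}$ are the arcs of $Z$ with contact order $a_i$ along each $D_i$. Over $t\neq0$ it is $V\times\bG_m$. Its fiber over $t=0$ is a $\bG_m^J$-torsor over $D_J^\circ$, of class $(\bL-1)^{|J|}\e(D_J^\circ)$.

Near a point of $D_J^\circ$, choose \'etale coordinates on $Z$ that include an equation $z_i$ of $D_i$ for each $i\in J$. Then $Z_a$ is obtained by substituting $z_i=t^{a_i}u_i$ with $u_i$ invertible. So $Z_a$ is smooth over $k[t]$, with the $u_i$ and the remaining coordinates of $Z$ as relative \'etale coordinates. For relative differentials we have
\begin{equation}\label{eq:form}
z_i^{m(\lambda_i-1)}(\diff z_i)^{\otimes m}=t^{ma_i\lambda_i}u_i^{m(\lambda_i-1)}(\diff u_i)^{\otimes m}.
\end{equation}

\begin{definition}
A \emph{piece} is an open subscheme $T\subset Z_a$ obtained by choosing a connected component $T_0$ of the fiber over $t=0$ and deleting the other components. We put $\lambda(T)=\sum_ia_i\lambda_i\in\frac1m\Z$ and $T_\ell=T\otimes_{k[t]}k[s]$.
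\end{definition}

Since $Z\to Y$ is proper, each arc of $Y$ over $K$ with generic point in $V$ comes from a unique section $z\in T(K\ps{t})$ of a unique piece $T$. The scheme $T_\ell$ is a model of dimension $d$. Taking invariants identifies its arcs with the sections of $T$, and $J_0(T_\ell)$ with $T_0$.

The stack $[T_\ell/\mu_\ell]$ is the $\ell$th root stack of $T$ along $T_0$. Thus, from a $T$-stack on which $t$ is a nonzerodivisor, a $T$-morphism to $[T_\ell/\mu_\ell]$ is the same as an effective Cartier divisor whose $\ell$th multiple is $\Div(t)$. By base change, a section $z$ of $T$ gives a representable map $\widetilde z\colon\cD_K^\ell\to[T_\ell/\mu_\ell]$.

\begin{proposition}\label{prop:lift}
For each piece $T$ there are an integer $\ell$ and a representable map $g_T\colon[T_\ell/\mu_\ell]\to\cX'$ lifting $T\to X'$. Every twisted arc of $\cX'$ with generic point in $V$ is isomorphic to $g_T\circ\widetilde z$ for some piece $T$ and section $z$.
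\end{proposition}

\begin{proof}
The scheme $T^\circ=T\setminus T_0$ maps to $V$, so it is an open substack of $T\times_{X'}\cX'$. Let $\cN$ be the normalization of its closure. The map $\cN\to\cX'$ is representable, and we claim that $\cN$ is a root stack.

\'Etale locally on $X'$ we have $\cX'=[U'/\Gamma]$, with $\Gamma$ a finite group and $U'$ finite over $X'$ \cite[Lemma 2.2.3]{AV}. There $\cN$ is the quotient by $\Gamma$ of the normalization of $T$ in the $\Gamma$-torsor $T^\circ\times_{X'}U'$. Both $T$ and $T_0$ are smooth. By Abhyankar's lemma \cite[Expos\'e XIII, Section 5]{SGA1}, \'etale locally around a point of $T_0$ this torsor is induced from the torsor of $\ell$th roots of $t$ along an injection $\mu_\ell\to\Gamma$. Hence locally
\[
\cN\cong[(\Gamma\times^{\mu_\ell}T_\ell)/\Gamma]=[T_\ell/\mu_\ell].
\]
The integer $\ell$ is locally constant along $T_0$, so it is constant. The reduced preimage of $T_0$ in $\cN$ is therefore a Cartier divisor whose $\ell$th multiple is $\Div(t)$. It defines a global map $\cN\to[T_\ell/\mu_\ell]$, which is an isomorphism because it is one locally. This gives $g_T$.

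Let $\psi\colon\cD_K^{\ell'}\to\cX'$ be a twisted arc with generic point in $V$. The induced arc of $X'$ lifts to $Z$ by properness, so it comes from a section $z$ of a piece $T$. Both $\psi$ and $g_T\circ\widetilde z$ give maps from twisted discs to $\Spec K\ps{t}\times_{X'}\cX'$. These maps are representable, proper and quasi-finite, hence finite, and they are isomorphisms over the generic point. Twisted discs are normal, so each of the two is the normalization of the closure of the generic point. Thus $\ell'=\ell$, and the two twisted arcs differ by an automorphism of $\cD_K^\ell$ over $K\ps{t}$. That automorphism is isomorphic to the identity, since only one divisor on $\cD_K^\ell$ has $\ell$th multiple $\Div(t)$.
\end{proof}

\section{The stringy formula via equivariant charts}\label{sec:proof}

We conclude by proving Theorems~\ref{thm:lt} and~\ref{thm:main}. For a section $z$ of a piece $T$, let $\varphi_z$ be the composite of $g_T\circ\widetilde z$ with $\cX'\to\cX$. Let $\cC_T\subset\cA_\cX$ be the set of all the $\varphi_z$, over all fields. The twisted arc $\varphi_z$ determines an arc of $Y$, and therefore determines $T$ and $z$. In particular, the sets $\cC_T$ are disjoint. The main computation is their volume.

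\begin{proposition}\label{prop:volume}
The set $\cC_T$ is a cylinder on which $\wt_\cX$ has a constant value $w_T\in\frac1m\Z$, and
\[
\nu_\cX(\cC_T)=\e(T_0)\bL^{-d-\lambda(T)+w_T}.
\]
\end{proposition}

\begin{proof}
The pullback of $L_\cX$ to $T_0\times B\mu_\ell\subset[T_\ell/\mu_\ell]$ is a graded perfect complex on the connected scheme $T_0$. Each graded part has constant Euler characteristic, so the weight is constant on $\cC_T$. Put $\delta=\lambda(T)-w_T$.

Let $Q=W\times\Spec k[s]$ be any chart. With the diagonal action, $P=T_\ell\times_\cX W$ is a model of the same dimension as $Q$, and there is a projection $h\colon P\to Q$. An equivariant map $S\to P$ consists of equivariant maps to $T_\ell$ and to $W$, together with an isomorphism between the two induced maps $[S/\mu_\ell]\to\cX$. In particular,
\begin{equation}\label{eq:cart}
J_n(P)=J_n(T_\ell)\times_{\cH_n}J_n(Q).
\end{equation}

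We check the hypotheses of Proposition~\ref{prop:hensel}. An arc of $P$ is a triple $p=(z,q,\alpha)$, where $\alpha$ identifies $\varphi_z$ with the map induced by $q$. Such triples exist by Proposition~\ref{prop:chart}(b). The arc $q$ determines $\varphi_z$ up to isomorphism, so it determines $z$. Two choices of $\alpha$ agree at the generic point, which maps to the scheme $V$, so they agree because the diagonal of $\cX$ is separated. Thus $h$ is injective on arcs.

By Lemma~\ref{lem:jac} and \eqref{eq:form}, we have $\ord\Jac_h(p)=\lambda(T)$. In the exact sequence
\[
0\to\Omega_{T_\ell/k[s]}|_{p(0)}\to\Omega_{P/k[s]}|_{p(0)}\to\Omega_{W/\cX}|_{q(0)}\to0,
\]
the first term is pulled back from $T$, so $\mu_\ell$ acts trivially on it. Proposition~\ref{prop:chart}(c) then gives $\age(p)-\age(q)=-w_T$. Hence Proposition~\ref{prop:hensel} applies to $h$, with the same $\delta$ for every chart. In particular $\delta\in\Z_{\geq0}$, so $w_T\in\frac1m\Z$.

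Fix $n\geq2\delta$, and let $\cC_n$ be the constructible image of $J_n(T_\ell)\to\sJ_n^\ell(\cX)$. Suppose that a twisted arc $\varphi$ has its $n$-jet in $\cC_n$, and lift $\varphi$ to an arc $q$ of a chart. By \eqref{eq:cart}, the fiber of $J_n(P)$ over $q_n$ is nonempty. So $q$ lifts to $P$, which means that $\varphi\in\cC_T$. Therefore $\cC_T=\theta_n^{-1}(\cC_n)$.

Likewise, each $K$-point of $\cC_n$ lifts to $q_n$ for an arc $q$ over $K$ of some chart. By \eqref{eq:cart} and Proposition~\ref{prop:hensel}, the reduced fiber of $J_n(T_\ell)$ over that point is $\bA_K^\delta$. Lemmas~\ref{lem:fib} and~\ref{lem:bundle} now give
\[
\bL^\delta\e(\cC_n)=\e(J_n(T_\ell))=\bL^{nd}\e(T_0),
\]
and the formula follows from \eqref{eq:vol}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lt}]
Let $Z\to Y$ be any log resolution, fix $i\in I$, and let $U\to\cX$ be a smooth cover by a finite type scheme. Good moduli space morphisms are universally closed \cite[Theorem 4.16(ii)]{Alp}, so $f$ is too. Hence the closure of $V$ in $Z\times_Y\cX$ surjects onto $Z$. Since $U\to\cX$ is open and surjective, the reduced closure $\overline U$ of $V\times_YU$ in $Z\times_YU$ also surjects onto $Z$.

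Over the discrete valuation ring $\cO_{Z,D_i}$, the scheme $\overline U$ is torsion free, hence faithfully flat. It therefore acquires a section after a quasi-finite faithfully flat base change \cite[Corollaire 17.16.2]{EGA}. Spread this out over a neighborhood of the generic point of $D_i$, normalize a component meeting the fiber over that point, and remove the singular locus. We obtain a smooth variety $T$, a quasi-finite dominant map $T\to Z$, a prime divisor $E\subset T$ dominating $D_i$, and a $Y$-morphism $T\to\cX$.

A Jacobian determinant is regular, so Lemma~\ref{lem:jac} with $W=U$ shows that $K_{T/Y}\geq0$. If $b$ is the ramification index of $T\to Z$ along $E$, the coefficient of $E$ in $K_{T/Y}$ is $(b-1)+b(\lambda_i-1)=b\lambda_i-1$. Hence $\lambda_i\geq1/b>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The stabilizers of $\cX'$ have bounded order, so only finitely many orders $\ell$ occur in $\cA_\cX$. By Corollary~\ref{cor:thin}, the set $\wt_\cX(\cA_\cX)$ is finite. By Proposition~\ref{prop:lift},
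\[
\cA_\cX=\cE\sqcup\bigsqcup_T\cC_T,
\]
where $\cE$ consists of twisted arcs that factor through $(\cX\setminus V)_\red$. By Corollary~\ref{cor:thin} again, $\cE$ is contained in bounded cylinders of arbitrarily small volume.

There are finitely many pieces for each $a$, and all $\lambda_i$ are positive by Theorem~\ref{thm:lt}. So for each $\varepsilon>0$, the norm $\Vert\nu_\cX(\cC_T)\Vert=\exp(w_T-\lambda(T))$ is less than $\varepsilon$ for all but finitely many $T$. Each set $\cA_\cX\cap\wt_\cX^{-1}(w)$ is thus approximated by finite unions of the $\cC_T$ with $w_T=w$. It is measurable, with volume $\sum_{w_T=w}\nu_\cX(\cC_T)$. The weight lies in $\frac1m\Z$ outside the null set $\cE$, so $\bL^{-\wt_\cX}$ is integrable. By Proposition~\ref{prop:volume},
\begin{align*}
\int_{\cA_\cX}\bL^{-\wt_\cX}\diff\nu_\cX
&=\bL^{-d}\sum_T\e(T_0)\bL^{-\lambda(T)}\\
&=\bL^{-d}\sum_{J\subset I}\e(D_J^\circ)(\bL-1)^{|J|}\sum_{a\in\Z_{>0}^J}\bL^{-\sum_{i\in J}a_i\lambda_i}.
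\end{align*}
This is the right side of \eqref{eq:bat}.
\end{proof}

\begin{example}
Let $\cX=[\bA^2/\bG_m]$ with weights $(1,-1)$, and let $f=xy\colon\cX\to\bA^1$. Then $\cX'=[\bA^1/\mu_2]$, and we may take $Z=\bA^1$ with the single divisor $\{0\}$, for which $\lambda=1$. There is one piece for each $a\geq0$, and $T_0=\bG_m$. The set $\cC_T$ consists of the twisted arcs in $\cA_\cX$ with $\ord x=\ord y=a/2$. For even $a$ we have $\ell=1$, weight $0$ and volume $(\bL-1)\bL^{-1-a}$. For odd $a$ we have $\ell=2$, weight $\frac12+\frac12=1$ and volume $(\bL-1)\bL^{-a}$. The integral is $\sum_{a\geq0}(\bL-1)\bL^{-1-a}=1$, which is the volume of $\sL(\bA^1)$.
\end{example}

\end{document}
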